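\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\p}{\varphi}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Cay}{{\mathcal C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Linear combinations of composition operators]{Essential norms of linear combinations of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the essential norm of a linear combination of $m$ linear-fractional composition operators on the Hardy and weighted Bergman spaces of the ball, up to constants that depend only on $m$ and the space. When no summand is compact, the essential norm also controls the norm, however close the inducing maps are to one another. For arbitrary inducing maps we show that, in the Hilbert space case, the norm and essential norm of a linear combination can be estimated on reproducing kernels.
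\end{abstract}

\maketitle

\section{Introduction}

Let $B_N$ be the unit ball of ${\mathbb C}^N$, with $\D=B_1$. An analytic map $\p:B_n\to B_N$ induces the composition operator $C_\p f=f\circ\p$. We study these operators on the following spaces. Let $\nu_N=\sigma$ be normalized surface measure on $\partial B_N$, and for $\beta>N$ let $\nu_\beta$ be the probability measure on $B_N$ with density proportional to $(1-|z|^2)^{\beta-N-1}$. For $0<p<\infty$ and $\beta\ge N$ put
$${\mathcal H}^p_\beta(B_N)=\Big\{f\mbox{ analytic in }B_N:\|f\|^p\equiv\sup_{0<t<1}\int|f(tz)|^p\,d\nu_\beta(z)<\infty\Big\}.$$
This is the Hardy space $H^p(B_N)$ if $\beta=N$, and the weighted Bergman space $A^p_{\beta-N-1}(B_N)$ otherwise. Throughout, $\beta\ge\max(n,N)$, and
$$T=\sum_{j=1}^m c_jC_{\p_j}\qquad(c_j\in{\mathbb C})$$
is regarded as an operator from $X={\mathcal H}^p_\beta(B_N)$ to $Y={\mathcal H}^p_\beta(B_n)$. The principal case is $n=N$, where $X=Y$. The essential norm $\|T\|_e$ is the infimum of $\|T-K\|$ over compact $K$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $m,n,N,p,\beta$, and never on the maps or the coefficients.

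Heller, MacCluer and Weir \cite{HMW} proved that, for linear-fractional self-maps of $B_N$ and $p=2$, the operator $C_\p-C_\psi$ is compact only if $\p=\psi$ or both terms are compact. Jiang and Ouyang \cite{JO} obtained this independently, and for the disk it goes back to Bourdon \cite{Bo} and Moorhouse \cite{Mo}. Choe, Koo, Wang and Yang \cite{CKWY} extended it to linear combinations and to maps between balls of different dimensions. These theorems decide when $\|T\|_e=0$. Lower bounds for $\|T\|_e$ in terms of boundary data were given by Kriete and Moorhouse \cite{KM} in the disk and by Jiang and Ouyang in the ball. The bound in \cite{JO} involves only boundary values and angular derivatives, and it vanishes for many non-compact combinations.

Our main result, Theorem~\ref{main}, gives the size of $\|T\|_e$ for all linear-fractional maps. With
$$\lambda(\p)=\limsup_{|z|\to1}\frac{1-|z|^2}{1-|\p(z)|^2},$$
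it says that
$$\|T\|_e\asymp\max_{\lambda}\ \lambda^{\beta/p}\sup_{z\in B_n,\ a\in B_N}\Big|\sum_{j:\,\lambda(\p_j)=\lambda}c_j\,\frac{1-|a|^2}{1-\ip{\p_j(z)}{a}}\Big|,$$
and that, if no $C_{\p_j}$ is compact,
\begin{equation}\label{rigid}
\|T\|_e\le\|T\|\lesssim\Big(\max_j\frac{\|C_{\p_j}\|}{\|C_{\p_j}\|_e}\Big)\|T\|_e .
\end{equation}
So the ratio of norm to essential norm for a combination is at most a fixed multiple of the largest such ratio among its terms. The theorems of \cite{HMW}, \cite{JO} and \cite{CKWY} are the case $\|T\|_e=0$. For a fixed family of maps they yield an inequality $\|T\|\le K\|T\|_e$, since the span is finite dimensional, but they give no control of $K$ as the maps approach one another. The content of (\ref{rigid}) is that nothing is lost in this situation. As consequences we obtain a simple formula for differences, and the norm components of the non-compact linear-fractional composition operators on the ball.

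The method also applies beyond linear-fractional maps. Theorem~\ref{rkt} shows that for $p=2$ and \emph{arbitrary} analytic maps, $\|T\|$ and $\|T\|_e$ are determined up to constants by the action of $T$ on normalized reproducing kernels. Theorem~\ref{lip} gives a geometric compactness criterion for Lipschitz maps. On the Hardy space of the ball, criteria of these two kinds seem to have been known only for differences; the earlier work is described in Section~4.

We start from the Carleson embedding theorem. Put $s=2\beta/p$ and
$$g_a(w)=\Big(\frac{1-|a|^2}{1-\ip wa}\Big)^{s},\qquad k_a=(1-|a|^2)^{-\beta/p}g_a\qquad(a\in B_N),$$
using principal powers. Then $\|g_a\|_\infty\le2^s$ and $\|k_a\|=1$. When $p=2$, $k_a$ is the normalized reproducing kernel. For a finite positive measure $\mu$ on $\overline{B_N}$ let $\|\mu\|_*=\sup_a\int|k_a|^p\,d\mu$.

\begin{thm}[{see \cite[Section 2.2]{CM}, \cite[Chapters 2 and 5]{Zhu}}]\label{carleson}
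If $\mu$ is a finite positive Borel measure on $B_N$, then $\int|f|^p\,d\mu\lesssim\|\mu\|_*\|f\|^p$ for all $f\in X$.
\end{thm}

The other background we need is in \cite{Ru} and \cite{Zhu}. The involutive automorphism $\phi_b$ exchanging $0$ and $b$ satisfies
\begin{equation}\label{mobius}
1-\ip{\phi_b(w)}{\phi_b(a)}=\frac{(1-|b|^2)(1-\ip wa)}{(1-\ip wb)(1-\ip ba)}.
\end{equation}
The pseudohyperbolic distance is $\rho(w,b)=|\phi_b(w)|$. Both $\rho$ and $\tanh^{-1}\rho$ are automorphism invariant metrics, and the measure $\tau$ with density $(1-|w|^2)^{-N-1}$ is invariant as well. If $\rho(u,w)\le R<1$, there is a constant $K_R$ with
\begin{equation}\label{comparable}
K_R^{-1}\le\frac{1-|u|^2}{1-|w|^2}\le K_R,\qquad K_R^{-1}\le\frac{|1-\ip ua|}{|1-\ip wa|}\le K_R\quad(a\in\overline{B_N}).
\end{equation}
In particular, pseudohyperbolic balls of fixed radius shrink to $\xi$ as their centers tend to $\xi\in\partial B_N$. The Schwarz lemma gives
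\begin{equation}\label{schwarz}
\rho(u,w)\le\sup_{\|f\|_\infty\le1}|f(u)-f(w)|\le2\rho(u,w).
\end{equation}
Polynomials are dense in $X$ and $Y$, and in either space
\begin{equation}\label{growth}
(1-|z|^2)^{\beta/p}|f(z)|\le\|f\|.
\end{equation}
The dilations $R_tf(w)=f(tw)$, $0<t<1$, are compact contractions. As $t\to1$, $f-R_tf\to0$ uniformly on compact sets, and uniformly for $\|f\|\le1$. When $p<1$ our norms are quasi-norms, which affects only the constants.

\section{Results in one variable}

We begin with a model family on $H^2(\D)$. It illustrates the use of translations in a half-plane, and it shows that the constant in (\ref{rigid}) has to depend on $m$. For $1\le y\le2$, let $\psi_y$ be the self-map of $\D$ that corresponds to $w\mapsto w+iy$ under $w=i(1+z)/(1-z)$. Since $\psi_y(1)=\psi_y'(1)=1$ and $\psi_y(0)=y/(2+y)$, the standard estimates in \cite{CM} give $1\le\|C_{\psi_y}\|_e\le\|C_{\psi_y}\|\le\sqrt3$.

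\begin{prop}\label{needm}
There is no constant $K$ such that $\|S\|\le K\|S\|_e$ on $H^2(\D)$ for every finite linear combination $S$ of the operators $C_{\psi_y}$, $1\le y\le2$.
\end{prop}

\begin{proof}
The map $f\mapsto f(z(w))/(w+i)$ is a multiple of a unitary operator onto the Hardy space of the upper half-plane. It identifies translation by $iy$ with $f\mapsto u_y\cdot(f\circ\psi_y)$, where $u_y=(w+i)/(w+iy+i)$. On the unit circle $|u_y-1|^2/(1-|\psi_y|^2)=y/4$, so this operator differs from $C_{\psi_y}$ by a Hilbert--Schmidt operator. By the Paley--Wiener theorem,
$$\Big\|\sum c_jC_{\psi_{y_j}}\Big\|_e\le\sup_{t\ge0}\Big|\sum c_je^{-y_jt}\Big|.$$
The function $f(z)=((1+z)/(1-z))^{1/4}$ lies in $H^2(\D)$, and $f(\psi_y(0))=(1+y)^{1/4}$. If $K$ existed, we would therefore have
$$\Big|\sum c_j(1+y_j)^{1/4}\Big|\le K\|f\|\sup_{t\ge0}\Big|\sum c_je^{-y_jt}\Big|.$$
The Hahn--Banach theorem would give a finite complex measure $\mu$ on $[0,\infty)$ with $\int e^{-yt}\,d\mu(t)=(1+y)^{1/4}$ for $1\le y\le2$, and hence, by analytic continuation, for all $y>0$. The left side is bounded and the right side is not.
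\end{proof}

For fixed $m$, our estimates will be uniform because interpolation by Hermite's classical formula does not deteriorate when nodes collide. We use the formula in the following form.

\begin{lemma}\label{hermite}
Let $0<r\le1$ and $t_1,\dots,t_m\in\D$. There is a polynomial $Q(\xi,t)$ in $t$ of degree less than $2m$, whose coefficients are continuous functions on $|\xi|=r$ bounded by $(4/r)^{2m}$, with the following property. At each $t_j$ with $|t_j|\le r/2$ or $|t_j|\ge2r$, the functions $Q(\xi,t)$ and $(\xi-t)^{-1}$ have the same value and the same $t$-derivative.
\end{lemma}

\begin{proof}
Let $q(t)=\prod(t-t_j)^2$, the product being over the indicated $j$, and put
$$Q(\xi,t)=\frac{q(\xi)-q(t)}{q(\xi)(\xi-t)}=\frac1{\xi-t}-\frac{q(t)}{q(\xi)(\xi-t)}.$$
The moduli of the coefficients of $q$ have sum at most $4^m$, and $|q(\xi)|\ge(r/2)^{2m}$. So the first expression gives the bound on the coefficients, and the second gives the interpolation property.
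\end{proof}

\section{Results in several variables}

An analytic map $\p:B_n\to B_N$ is linear-fractional if it is the quotient of an affine map by a scalar affine function. Such a map can be written as
$$\p(z)=\frac{Az+B}{d(z)},\qquad d(z)=1+\ip zV,\quad|V|<1,$$
so it is analytic across $\partial B_n$. For $J\subseteq\{1,\dots,m\}$ let $T_J=\sum_{j\in J}c_jC_{\p_j}$, and write $\|T_J\|_{H^\infty}$ for its norm as an operator from $H^\infty(B_N)$ to $H^\infty(B_n)$. This section is devoted to the following theorem.

\begin{thm}\label{main}
Let $\p_1,\dots,\p_m:B_n\to B_N$ be linear-fractional, and for $\lambda\ge0$ let $J_\lambda=\{j:\lambda(\p_j)=\lambda\}$.
\begin{itemize}
\item[(a)] We have
$$\|T\|_e\asymp\max_\lambda\lambda^{\beta/p}\|T_{J_\lambda}\|_{H^\infty}\asymp\max_\lambda\lambda^{\beta/p}\sup_{z,a}\Big|\sum_{j\in J_\lambda}c_j\frac{1-|a|^2}{1-\ip{\p_j(z)}a}\Big|.$$
\item[(b)] If $\|\p_j\|_\infty=1$ for every $j$, or equivalently if no $C_{\p_j}$ is compact, then $\|T\|\lesssim\kappa\|T\|_e$, where $\kappa=\max_j\|C_{\p_j}\|/\|C_{\p_j}\|_e$.
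\end{itemize}
\end{thm}

The case $m=1$ shows that the factor $\kappa$ cannot be improved, and Proposition~\ref{needm} shows that the constant in (b) cannot be independent of $m$.

We first show that a functional carried by $m$ points is controlled by its values on the functions $g_a$ with $a$ near those points. No separation of the points is assumed. Write
$$D(w)=\{u:\rho(u,w)<1/2\},\qquad f^\#(w)=\sup_{D(w)}|f|.$$

\begin{lemma}\label{local}
Let $w_1,\dots,w_m\in B_N$, $u_j\in{\mathbb C}$ and $v_j\in{\mathbb C}^N$, and let
$$\Lambda f=\sum_{j=1}^m\big(u_jf(w_j)+f'(w_j)v_j\big).$$
Then for every $f$ analytic in $B_N$,
$$|\Lambda f|\lesssim\sum_{j=1}^m\Big(\int_{D(w_j)}|\Lambda g_a|^2\,d\tau(a)\Big)^{1/2}f^\#(w_j).$$
If every $u_j$ is $0$, then $f^\#(w_j)$ may be replaced by $\sup_{D(w_j)}|f-f(w_j)|$. The same is true for any exponent $s>0$ in the definition of $g_a$, with a constant depending only on $m,N,s$.
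\end{lemma}

\begin{proof}
We first group the points. Let $\theta=1/(8\sqrt N)$. At least one of the $m^2$ intervals $(\theta^{l+1},\theta^l]$, $0\le l<m^2$, contains none of the distances $\rho(w_i,w_j)$. For such an $l$ put $r=2\theta^{l+1}$. Then
$$2\theta^{m^2}\le r\le\frac1{4\sqrt N},$$
and each distance is either at most $r/2$ or greater than $4\sqrt N\,r$. By the triangle inequality, $\rho(w_i,w_j)\le r/2$ defines an equivalence relation on the indices. Fix a class $G$, let $\Lambda_G$ be the part of $\Lambda$ with $j\in G$, and let $b$ be one of the points $w_j$ with $j\in G$. It suffices to prove
\begin{equation}\label{cluster}
|\Lambda_Gf|\lesssim\Big(\int_{D(b)}|\Lambda g_a|^2\,d\tau(a)\Big)^{1/2}f^\#(b).
\end{equation}
Indeed, summing over the classes gives the first assertion. The second follows because $\Lambda_Gf=\Lambda_G(f-f(b))$ when the $u_j$ vanish.

Put $x^{(j)}=\phi_b(w_j)$. If $j\in G$, every coordinate of $x^{(j)}$ has modulus at most $r/2$. If $j\notin G$, some coordinate has modulus at least $2r$. By (\ref{mobius}),
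\begin{equation}\label{gb}
g_b(\phi_b(x))=(1-\ip xb)^s.
\end{equation}
The polydisk $\max_k|x_k|\le r$ lies in $\{|x|\le1/4\}$, so $F=(f/g_b)\circ\phi_b$ is bounded there by $(4/3)^sf^\#(b)$. Let $Q_k$ be given by Lemma~\ref{hermite} for the $k$th coordinates of $x^{(1)},\dots,x^{(m)}$, and set
$$P(x)=\frac1{(2\pi i)^N}\int_{|\xi_1|=r}\cdots\int_{|\xi_N|=r}F(\xi)\prod_{k=1}^NQ_k(\xi_k,x_k)\,d\xi_N\cdots d\xi_1.$$
This is a polynomial of degree less than $2mN$, and its coefficients are $\lesssim f^\#(b)$.

If $j\in G$, replacing every $Q_k$ by the Cauchy kernel changes neither the value nor the gradient of $P$ at $x^{(j)}$. Hence $P$ and $F$ agree to first order there. If $j\notin G$, make the replacement only for one $k$ with $|x^{(j)}_k|\ge2r$. The integral in $\xi_k$ then vanishes for all $x$ near $x^{(j)}$, so $P$ and its gradient vanish at $x^{(j)}$. Consequently
\begin{equation}\label{interp}
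\Lambda_Gf=\Lambda\big(g_b\cdot(P\circ\phi_b)\big).
\end{equation}

For $y\in B_N$ and $a=\phi_b(y)$, Equation~(\ref{mobius}) gives
\begin{equation}\label{generating}
\frac{g_a(w)}{g_a(b)}=g_b(w)\big(1-\ip{\phi_b(w)}y\big)^{-s};
\end{equation}
the branches agree because both sides are $1$ at $w=b$. Expanding and applying $\Lambda$, we get, in multi-index notation,
$$\frac{\Lambda g_a}{g_a(b)}=\sum_\gamma\frac{\Gamma(s+|\gamma|)}{\Gamma(s)\,\gamma!}\,\Lambda(g_b\phi_b^\gamma)\,\overline y^{\,\gamma}.$$
By (\ref{gb}) with $a$ in place of $b$, we have $|g_a(b)|\ge(1-|y|)^s$. The monomials are orthogonal in $L^2(D(0),\tau)$ and $\tau$ is invariant, so
$$|\Lambda(g_b\phi_b^\gamma)|^2\lesssim\int_{D(b)}|\Lambda g_a|^2\,d\tau(a)\qquad(|\gamma|<2mN).$$
Together with (\ref{interp}) and the bound on the coefficients of $P$, this proves (\ref{cluster}).
\end{proof}

Taking $\Lambda f=Tf(z)$, we obtain for arbitrary analytic maps $\p_j$
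\begin{equation}\label{pointwise}
|Tf(z)|\lesssim\sum_{j=1}^m\Big(\sup_{a\in D(\p_j(z))}|Tg_a(z)|\Big)f^\#(\p_j(z)).
\end{equation}
To integrate this we need two routine variants of Theorem~\ref{carleson}. If $f$ is a polynomial, then $f^\#$ extends continuously to $\overline{B_N}$, with $f^\#=|f|$ on the sphere.

\begin{lemma}\label{maximal}
Let $\mu$ be a finite positive Borel measure on $\overline{B_N}$.
\begin{itemize}
\item[(a)] For every polynomial $f$, $\int(f^\#)^p\,d\mu\lesssim\|\mu\|_*\|f\|^p$.
\item[(b)] For $1/2\le r<1$, the restriction $\mu^r$ of $\mu$ to $\{|w|>r\}$ satisfies $\|\mu^r\|_*\lesssim\sup_{|a|\ge r}\int|k_a|^p\,d\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), suppose first that $\mu$ is carried by $B_N$. Let $D'(w)=\{u:\rho(u,w)<3/4\}$. By subharmonicity and invariance, $f^\#(w)^p\lesssim\int_{D'(w)}|f|^p\,d\tau$. Hence $\int(f^\#)^p\,d\mu\lesssim\int|f|^p\,d\tilde\mu$, where $d\tilde\mu(u)=\mu(D'(u))\,d\tau(u)$. Fubini's theorem and (\ref{comparable}) give $\|\tilde\mu\|_*\lesssim\|\mu\|_*$, and Theorem~\ref{carleson} applies. In general, use the image of $\mu$ under $w\mapsto tw$ and let $t\uparrow1$. Passing to this image does not increase $\|\cdot\|_*$, since $|k_a(tw)|\le|k_{ta}(w)|$.

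For (b) we need only estimate $\int|k_a|^p\,d\mu^r$ for $|a|<r$. Let $|w|>r$. The set of $\xi\in\partial B_N$ with $|1-\ip\xi{w/|w|}|<1-r$ has measure $\asymp(1-r)^N$, and on it $|1-\ip w{r\xi}|\le3(1-r)$. Since $|1-\ip wa|\ge1-r$, the triangle inequality for $|1-\ip\cdot\cdot|^{1/2}$ (\cite{Ru}, Section 5.1) gives $|1-\ip{r\xi}a|\le8|1-\ip wa|$ on the same set. Thus
$$|k_a(w)|^p\lesssim(1-r)^{\beta-N}\int_{\partial B_N}|k_a(r\xi)|^p\,|k_{r\xi}(w)|^p\,d\sigma(\xi).$$
Integral means increase with the radius, so $(1-r)^{\beta-N}\int|k_a(r\xi)|^p\,d\sigma\lesssim\|k_a\|^p=1$. Integrating the last display against $\mu^r$ finishes the proof.
\end{proof}

\begin{prop}\label{upper}
Suppose that each analytic map $\p_j$ extends continuously to $\overline{B_n}$ and that each $C_{\p_j}$ is bounded. Put $\varepsilon(T)=\limsup_{|a|\to1}\|Tg_a\|_\infty$. Then
$$\|T\|\lesssim\|T\|_{H^\infty}\max_j\|C_{\p_j}\|,\qquad\|T\|_e\lesssim\varepsilon(T)\max_j\limsup_{|a|\to1}\|C_{\p_j}k_a\|.$$
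\end{prop}

\begin{proof}
Let $\mu_j$ be the image under $\p_j$ of the measure $\nu_\beta$ on $\overline{B_n}$, so that $\int|k_a|^p\,d\mu_j=\|C_{\p_j}k_a\|^p$. Put $M=2^s\|T\|_{H^\infty}$ and
$$\varepsilon_r=\sup\{\|Tg_a\|_\infty:a\in D(w),\ r<|w|<1\}.$$
Then $\varepsilon_r\le M$, and $\varepsilon_r\to\varepsilon(T)$ as $r\to1$. Let $\omega$ equal $M$ on $\{|w|\le r\}$ and $\varepsilon_r$ on the rest of $\overline{B_N}$. For a polynomial $f$, (\ref{pointwise}) gives $|Tf|\lesssim\sum_j(\omega f^\#)\circ\p_j$ on $B_n$. Since $\omega$ is upper semicontinuous, the inequality persists on $\overline{B_n}$. Hence
$$\|Tf\|^p\lesssim\sum_j\int(\omega f^\#)^p\,d\mu_j.$$
As $\omega\le M$, Lemma~\ref{maximal}(a) gives the first estimate. Using both parts of that lemma, we also get
$$\|Tf\|^p\lesssim M^p\sup_{|w|\le r}f^\#(w)^p+\varepsilon_r^p\,\|f\|^p\max_j\sup_{|a|\ge r}\|C_{\p_j}k_a\|^p.$$
Apply this to $f-R_tf$ with $\|f\|\le1$, and recall that $\|T\|_e\le\|T(I-R_t)\|$. Letting $t\to1$ and then $r\to1$ gives the second estimate.
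\end{proof}

We now turn to linear-fractional maps. The next computation is the one behind the adjoint formula of Cowen and MacCluer \cite{CM2}.

\begin{lemma}\label{single}
If $\p$ is linear-fractional, then $C_\p:X\to Y$ is bounded and $\limsup_{|a|\to1}\|C_\p k_a\|\le\lambda(\p)^{\beta/p}$.
\end{lemma}

\begin{proof}
For $a\in B_N$, the affine function $d(z)(1-\ip{\p(z)}a)$ has no zero in $\overline{B_n}$. It is therefore a multiple of $1-\ip zb$ for some $b=b(a)\in B_n$. Evaluating at $z=b$ gives
$$1-\ip{\p(z)}a=(1-\ip{\p(b)}a)\,\frac{d(b)}{d(z)}\,\frac{1-\ip zb}{1-|b|^2}.$$
With $k_b$ denoting the corresponding unit vector of $Y$, it follows that
$$\|C_\p k_a\|^p=\big(1-\rho(\p(b),a)^2\big)^\beta\Big(\frac{1-|b|^2}{1-|\p(b)|^2}\Big)^\beta\int\Big|\frac{d(z)}{d(b)}\Big|^{2\beta}|k_b(z)|^p\,d\nu_\beta(z).$$
All three factors are bounded in $a$, the second by the Schwarz lemma. So $C_\p$ is bounded, by Lemma~\ref{maximal}(a) and the density of the polynomials.

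Now let $|a|\to1$ along a sequence for which $b$ converges, say to $b_0$. If $|b_0|<1$, the first factor tends to $0$. If $|b_0|=1$, the probability measures $|k_b|^p\,d\nu_\beta$ converge to the point mass at $b_0$. Then the third factor tends to $1$, while the upper limit of the second is at most $\lambda(\p)^\beta$.
\end{proof}

Since $\varepsilon(T_J)\le2^s\|T_J\|_{H^\infty}$, Proposition~\ref{upper} and Lemma~\ref{single} show that for linear-fractional maps
\begin{equation}\label{upperlf}
\|T_J\|_e\lesssim\lambda^{\beta/p}\|T_J\|_{H^\infty}\qquad\mbox{whenever }J\subseteq J_\lambda.
\end{equation}

For the lower bound we pass to the Siegel half-space. Write $w=(w_1,w')$ and
$$L(w,q)=\frac{w_1-\overline{q_1}}{2i}-\ip{w'}{q'},\qquad h(w)=L(w,w)=\operatorname{Im}w_1-|w'|^2.$$
Let $\HH_N=\{h>0\}$, and note that $\operatorname{Re}L>0$ on $\HH_N\times\HH_N$. With $e_1=(1,0')$, the Cayley transform $\Cay(z)=i(e_1+z)/(1-z_1)$ maps $B_N$ onto $\HH_N$. If $w=\Cay z$ and $q=\Cay a$, then
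\begin{equation}\label{cayley}
w_1+i=\frac{2i}{1-z_1},\qquad1-\ip za=\frac{4L(w,q)}{(w_1+i)\overline{(q_1+i)}}.
\end{equation}
The same notation is used in dimension $n$. For $\zeta\in\partial B_n$ put
$$\lambda_\zeta(\p)=\limsup_{z\to\zeta}\frac{1-|z|^2}{1-|\p(z)|^2}.$$
This is $0$ if $|\p(\zeta)|<1$, and by compactness $\lambda(\p)=\max_\zeta\lambda_\zeta(\p)$. The following normal form is well known when $n=N$; see \cite{BCD}.

\begin{lemma}\label{affine}
If $\p$ is linear-fractional and $\p(e_1)=e_1$, then $\lambda=\lambda_{e_1}(\p)$ is positive, $\Phi=\Cay\p\Cay^{-1}$ is affine, and
$$\Phi(w+te_1)=\Phi(w)+\lambda te_1\qquad(t\in{\mathbb C}).$$
\end{lemma}

\begin{proof}
The affine function $d(z)(1-\p(z)_1)$ vanishes at $e_1$ and nowhere in $B_n$, so it equals $\gamma(1-z_1)$ with $\gamma\ne0$. Thus $\Cay\p(z)$ is an affine map of $z$ divided by $1-z_1$, and so it is affine in $w=\Cay z$. Write $\Phi(w+te_1)=\Phi(w)+tv$. For $w\in\HH_n$ we have $h(\Phi(w)+tv)>0$ whenever $\operatorname{Im}t\ge0$, which forces $v=v_1e_1$ with $v_1\ge0$. By (\ref{cayley}),
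$$\frac{\Phi(w)_1+i}{w_1+i}=\frac{d(z)}\gamma,\qquad\frac{1-|z|^2}{1-|\p(z)|^2}=\frac{h(w)}{h(\Phi(w))}\Big|\frac{d(z)}\gamma\Big|^2.$$
Taking $w=iye_1$ with $y\to\infty$ in the first identity gives $v_1=d(e_1)/\gamma\ne0$. Moreover,
$$h(\Phi(w))=h\big(\Phi(w-ih(w)e_1)\big)+v_1h(w)\ge v_1h(w),$$
and $h(\Phi(w))/h(w)\to v_1$ along $w=iye_1$. The second identity now gives $\lambda_{e_1}(\p)=v_1$.
\end{proof}

In particular, $\lambda(\p)>0$ exactly when $\|\p\|_\infty=1$. The next proposition is the heart of the proof of Theorem~\ref{main}. Approaching the boundary along horocycles, as in its first step, is an idea found in \cite{Bo}, \cite{KM} and \cite{HMW}. The remaining steps carry the resulting estimate to every point of the ball with only a fixed loss.

\begin{prop}\label{lower}
Let the $\p_j$ be linear-fractional. Given $\zeta\in\partial B_n$, $\eta\in\partial B_N$ and $\lambda>0$, let
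$$J=\{j:\p_j(\zeta)=\eta,\ \lambda_\zeta(\p_j)=\lambda\}.$$
Then $\lambda^{\beta/p}\|T_J\|_{H^\infty}\lesssim\|T\|_e$.
\end{prop}

\begin{proof}
After unitary changes of variable, $\zeta=e_1$ and $\eta=e_1$. Fix $w\in\HH_n$ and $q\in\HH_N$, and for real $t$ put
$$z_t=\Cay^{-1}(w+te_1),\qquad a_t=\Cay^{-1}(q+\lambda te_1).$$
Both tend to $e_1$ as $t\to+\infty$. By the density of the polynomials, the left side of (\ref{growth}) tends to $0$ as $|z|\to1$, uniformly on compact subsets of $Y$. Applying this to the vectors $Kk_{a_t}$ with $K$ compact, and (\ref{growth}) to $(T-K)k_{a_t}$, gives
$$\|T\|_e\ge\limsup_{t\to\infty}(1-|z_t|^2)^{\beta/p}|Tk_{a_t}(z_t)|=\limsup_{t\to\infty}\Big|\sum_jc_j\Omega_j(t)^s\Big|,$$
where
$$\Omega_j(t)=\frac{\sqrt{(1-|z_t|^2)(1-|a_t|^2)}}{1-\ip{\p_j(z_t)}{a_t}}.$$
If $\p_j(e_1)\ne e_1$, then $\Omega_j(t)\to0$. Otherwise put $\lambda_j=\lambda_{e_1}(\p_j)$ and $\Phi_j=\Cay\p_j\Cay^{-1}$. By Lemma~\ref{affine} and (\ref{cayley}),
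$$\Omega_j(t)=\frac{\sqrt{h(w)h(q)}}{L(\Phi_j(w),q)+(\lambda_j-\lambda)t/(2i)}\cdot\frac{(\Phi_j(w)_1+\lambda_jt+i)\overline{(q_1+\lambda t+i)}}{|w_1+t+i|\,|q_1+\lambda t+i|}.$$
The second factor tends to $\lambda_j$, and the first tends to $0$ unless $\lambda_j=\lambda$. Therefore
\begin{equation}\label{horizontal}
\lambda^s\big(h(w)h(q)\big)^{s/2}\Big|\sum_{j\in J}c_jL(\Phi_j(w),q)^{-s}\Big|\le\|T\|_e\qquad(w\in\HH_n,\ q\in\HH_N).
\end{equation}

This says little when $h(w)$ is small. To remove $h(w)$, let $y=h(q)/2$ and apply (\ref{horizontal}) to the points $w+i(y/\lambda)e_1$ and $q-iye_1$. Their heights are at least $y/\lambda$ and exactly $y$. The sum is unchanged, since for $j\in J$
$$L\big(\Phi_j(w+i(y/\lambda)e_1),q-iye_1\big)=L(\Phi_j(w)+iye_1,q-iye_1)=L(\Phi_j(w),q).$$
We conclude that for all $w$ and $q$,
\begin{equation}\label{vertical}
\Big|\sum_{j\in J}c_j\Big(\frac{h(q)}{L(\Phi_j(w),q)}\Big)^s\Big|\le\delta,\qquad\mbox{where }\delta=2^s\lambda^{-\beta/p}\|T\|_e.
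\end{equation}

Finally we return to the ball. Let $\ell(x)=(1-x_1)^s$. For $q=\Cay a$, (\ref{cayley}) gives
$$\Big(\frac{h(q)}{L(\Cay x,q)}\Big)^s=\frac{\ell(x)g_a(x)}{\ell(a)},$$
both sides being $1$ at $x=a$. Fix $z\in B_n$ and let $\Lambda f=T_J(\ell f)(z)$. Then (\ref{vertical}) says that $|\Lambda g_a|\le\delta|\ell(a)|$ for all $a$. For $f\in H^\infty(B_N)$, Lemma~\ref{local} gives
$$|T_Jf(z)|=|\Lambda(f/\ell)|\lesssim\delta\|f\|_\infty\sum_{j\in J}\ell^\#(\p_j(z))\,(1/\ell)^\#(\p_j(z)).$$
By (\ref{comparable}) with $a=e_1$, each term of the last sum is $\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The supremum in (a) is at most $2\|T_{J_\lambda}\|_{H^\infty}$. It is $\gtrsim\|T_{J_\lambda}\|_{H^\infty}$ by (\ref{pointwise}), used with the exponent $s=1$. So the last two quantities in (a) are comparable. Summing (\ref{upperlf}) over the sets $J_\lambda$ gives the upper bound for $\|T\|_e$.

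We prove by induction on $m$ that
\begin{equation}\label{induction}
\lambda^{\beta/p}\|T_{J_\lambda}\|_{H^\infty}\lesssim\|T\|_e\qquad\mbox{for every }\lambda.
\end{equation}
There is nothing to prove if $m=0$ or if every $\lambda(\p_j)$ is $0$. Otherwise let $\lambda^*=\max_j\lambda(\p_j)$, and choose $l$ and $\zeta$ with $\lambda_\zeta(\p_l)=\lambda^*$. Let $J$ be the set that Proposition~\ref{lower} associates with $\zeta$, $\p_l(\zeta)$ and $\lambda^*$. It contains $l$, and $J\subseteq J_{\lambda^*}$ because $\lambda^*$ is maximal. By (\ref{upperlf}) and Proposition~\ref{lower},
$$\|T_J\|_e\lesssim(\lambda^*)^{\beta/p}\|T_J\|_{H^\infty}\lesssim\|T\|_e.$$
Hence $\|T-T_J\|_e\lesssim\|T\|_e$. The induction hypothesis, applied to $T-T_J$, gives $\lambda^{\beta/p}\|T_{J_\lambda\setminus J}\|_{H^\infty}\lesssim\|T\|_e$ for every $\lambda$. Adding the estimate for $T_J$ when $\lambda=\lambda^*$ proves (\ref{induction}), and with it (a).

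For $m=1$, part (a) reads $\|C_\p\|_e\asymp\lambda(\p)^{\beta/p}$. So the two hypotheses in (b) are equivalent, and under them $\|C_{\p_j}\|\lesssim\kappa\lambda^{\beta/p}$ for $j\in J_\lambda$. Proposition~\ref{upper} and (\ref{induction}) now give
$$\|T\|\lesssim\max_\lambda\|T_{J_\lambda}\|\lesssim\kappa\max_\lambda\lambda^{\beta/p}\|T_{J_\lambda}\|_{H^\infty}\lesssim\kappa\|T\|_e,$$
which is (b).
\end{proof}

Composition operators with distinct symbols are linearly independent, as one sees by evaluating at a point where the symbols take distinct values. So for distinct linear-fractional maps, (a) shows that $T$ is compact exactly when $c_j=0$ for every $j$ with $\|\p_j\|_\infty=1$. This recovers the theorem of \cite{CKWY}.

For differences the estimate is especially simple. Write
$$\rho_\infty(\p,\psi)=\sup_{z\in B_n}\rho(\p(z),\psi(z)).$$
Part (b) below extends to the ball the description of components that Bourdon \cite{Bo} gave for the disk.

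\begin{cor}\label{diff}
\begin{itemize}
\item[(a)] For all linear-fractional $\p$ and $\psi$,
$$\|C_\p-C_\psi\|_e\asymp\rho_\infty(\p,\psi)\max\{\lambda(\p),\lambda(\psi)\}^{\beta/p}.$$
\item[(b)] In the set of linear-fractional composition operators with the norm topology, the component of a non-compact $C_\p$ is $\{C_\psi:\rho_\infty(\p,\psi)<1\}$, and it is path connected.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $\rho_\infty(\p,\psi)<1$ and $|\p(\zeta)|=1$, and normalize so that $\zeta=e_1$ and $\p(e_1)=e_1$. Then $\psi(e_1)=e_1$ by (\ref{comparable}). Let $\Phi$ and $\Psi$ be the corresponding affine maps. At $z_t=\Cay^{-1}(w+te_1)$, $t$ real,
$$1-\rho(\p(z_t),\psi(z_t))^2=\frac{h(\Phi(w))\,h(\Psi(w))}{|L(\Phi(w),\Psi(w))+(\lambda_{e_1}(\p)-\lambda_{e_1}(\psi))t/(2i)|^2}.$$
This is bounded away from $0$, so $\lambda_\zeta(\p)=\lambda_\zeta(\psi)$. By symmetry, $\rho_\infty(\p,\psi)<1$ implies $\lambda(\p)=\lambda(\psi)$.

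If $\lambda(\p)\ne\lambda(\psi)$, then $\rho_\infty(\p,\psi)=1$ and (a) is immediate from Theorem~\ref{main}(a). If $\lambda(\p)=\lambda(\psi)$, it follows from Theorem~\ref{main}(a) and (\ref{schwarz}).

For (b), note that $\rho_\infty<1$ is an equivalence relation, because $\tanh^{-1}\rho$ is a metric. By (a), the class of $C_\p$ is at distance $\gtrsim\lambda(\p)^{\beta/p}>0$ from its complement, so it is open and closed.

Given $C_\psi$ in this class, normalize as above. Since $\HH_N$ is convex, the affine maps $(1-t)\Phi+t\Psi$, $0\le t\le1$, correspond to linear-fractional maps $\chi_t:B_n\to B_N$. For each $w$ there is an affine automorphism of $\HH_N$ (a Heisenberg translation followed by a dilation) taking $\Phi(w)$ to $ie_1$. It takes the segment from $\Phi(w)$ to $\Psi(w)$ into a compact convex subset of $\HH_N$ that depends only on $\rho_\infty(\p,\psi)$. Hence $\sup_t\rho_\infty(\p,\chi_t)<1$, and $\rho_\infty(\chi_t,\chi_{t'})\le K|t-t'|$ for some $K$. By (\ref{comparable}) and Lemma~\ref{maximal}(a), the norms $\|C_{\chi_t}\|$ are bounded. Proposition~\ref{upper} and (\ref{schwarz}) then show that $t\mapsto C_{\chi_t}$ is continuous.
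\end{proof}

\section{Results for more general maps}

Choe, Choi, Koo and Park showed that compactness of a difference $C_\p-C_\psi$ can be tested on reproducing kernels in $H^2(\D)$ \cite{CCKP} and in $H^2(B_N)$ \cite{CCKP2}. For differences on $H^p(\D)$, $p\ge2$, Li and Shi \cite{LS} obtained the corresponding essential norm estimate with constants independent of the maps. Compact linear combinations on Bergman spaces are treated in \cite{CKW} and \cite{GW}. The next theorem allows any number of terms in any dimension, includes the Hardy space, and does not assume that the individual operators are bounded. Reducing the Hardy space problem to a Bergman-type problem for derivatives follows Choe, Choi, Koo and Yang \cite{CCKY}.

\begin{thm}\label{rkt}
Let $p=2$ and let $\p_1,\dots,\p_m:B_n\to B_N$ be arbitrary analytic maps. Then
$$\|T\|\asymp\sup_{a\in B_N}\|Tk_a\|,$$
where both sides may be infinite. If they are finite, then
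$$\|T\|_e\asymp\limsup_{|a|\to1}\|Tk_a\|.$$
\end{thm}

\begin{proof}
The lower bounds hold because the $k_a$ are unit vectors tending weakly to $0$ as $|a|\to1$. For the upper bounds we use the invariant gradient $\widetilde\nabla f(z)=\nabla(f\circ\phi_z)(0)$. Its length is automorphism invariant and satisfies
$$|\widetilde\nabla f(z)|^2=(1-|z|^2)\big(|\nabla f(z)|^2-|f'(z)z|^2\big);$$
see \cite[Chapter 2]{Zhu}. On either ball put ${\mathcal E}(f)=\int|\widetilde\nabla f|^2(1-|z|^2)^\beta\,d\tau$. If $f=\sum f_k$ is the homogeneous expansion, integration in polar coordinates shows that ${\mathcal E}(f)$ is a constant multiple of $\sum_k\frac k{k+\beta}\|f_k\|^2$. Thus
\begin{equation}\label{energy}
\|f\|^2\asymp|f(0)|^2+{\mathcal E}(f).
\end{equation}

For $f\in X$ let $O_f(a)=\sup\{|f(u)-f(a)|:\rho(u,a)<4/5\}$. Then
$$O_f(a)^2\lesssim\int_{\rho(u,a)<9/10}|\widetilde\nabla f(u)|^2\,d\tau(u).$$
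For $a=0$ this follows from the subharmonicity of $|\nabla f|^2$, and the general case follows by invariance. By Fubini's theorem and (\ref{comparable}),
\begin{equation}\label{osc}
\int O_f(a)^2(1-|a|^2)^\beta\,d\tau(a)\lesssim\|f\|^2.
\end{equation}

Fix $z\in B_n$. Each component of $\widetilde\nabla(Tf)(z)$ is a functional of the kind in Lemma~\ref{local}, with $w_j=\p_j(z)$ and $u_j=0$. If $a\in D(w_j)$, then $D(w_j)\subseteq\{u:\rho(u,a)<4/5\}$, and so $\sup_{D(w_j)}|f-f(w_j)|\le2O_f(a)$. The lemma therefore gives
$$|\widetilde\nabla(Tf)(z)|^2\lesssim\int_{B_N}|\widetilde\nabla(Tg_a)(z)|^2\,O_f(a)^2\,d\tau(a).$$
Integrating in $z$, and using (\ref{energy}) and $g_a=(1-|a|^2)^{\beta/2}k_a$, we obtain
\begin{equation}\label{domination}
{\mathcal E}(Tf)\lesssim\int_{B_N}\|Tk_a\|^2\,O_f(a)^2(1-|a|^2)^\beta\,d\tau(a).
\end{equation}
Also $|Tg_a(0)|\le(1-|a|^2)^{\beta/2}\|Tk_a\|$, so (\ref{pointwise}), (\ref{comparable}) and (\ref{growth}) give $|Tf(0)|\lesssim\|f\|\sup_a\|Tk_a\|$. With (\ref{energy}), (\ref{osc}) and (\ref{domination}), this proves the norm estimate.

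Suppose that $T$ is bounded. Fix $r<1$ and apply (\ref{domination}) to $f-R_tf$, where $\|f\|\le1$. As $t\to1$, both $T(f-R_tf)(0)$ and the part of the integral over $|a|\le r$ tend to $0$, uniformly in $f$. By (\ref{osc}), the rest of the integral is $\lesssim\sup_{|a|>r}\|Tk_a\|^2$. Hence $\|T\|_e\lesssim\sup_{|a|>r}\|Tk_a\|$, and we let $r\to1$.
\end{proof}

Doubtsov and Rutsky \cite{DR} proved that compactness of a finite linear combination of composition operators on $H^p(\D)$ does not depend on $p\in(0,\infty)$. In the disk, Theorem~\ref{rkt} therefore decides compactness on all of these spaces.

For Lipschitz maps the criterion can be made geometric, for every $p$. In the case of a difference, the condition below says that $\rho(\p(z),\psi(z))\to0$ as $\max(|\p(z)|,|\psi(z)|)\to1$, which is the criterion of Gu and Koo \cite{GK}. Cancellation conditions of this type for linear combinations in the disk appear in \cite{IO} and \cite{CKW}.

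\begin{thm}\label{lip}
Let $0<p<\infty$. Suppose that the analytic maps $\p_j:B_n\to B_N$ are Lipschitz in the Euclidean metric and that each $C_{\p_j}$ is bounded. The following are equivalent.
\begin{itemize}
\item[(a)] $T$ is compact.
\item[(b)] $\|Tg_a\|_\infty\to0$ as $|a|\to1$.
\item[(c)] If $|\p_l(z_k)|\to1$ for some index $l$ and some sequence $\{z_k\}$ in $B_n$, and the limits $\rho_j=\lim_k\rho(\p_l(z_k),\p_j(z_k))$ all exist, then $\sum_{j:\,\rho_j=0}c_j=0$.
\end{itemize}
\end{thm}

\begin{proof}
Proposition~\ref{upper} shows that (b) implies (a). Assume (a). The functions $Tk_a$ form a relatively compact set and tend to $0$ pointwise as $|a|\to1$, so $\|Tk_a\|\to0$. Since $|\nabla g_a|\le s2^s/(1-|a|)$, the function $Tg_a$ has Lipschitz constant at most $K/(1-|a|)$, where $K$ does not depend on $a$. Let $0<\delta<1$. Compare the values of $Tg_a$ at $z$ and at $(1-\delta(1-|a|))z$, and use (\ref{growth}) at the second point. This gives
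$$\|Tg_a\|_\infty\le K\delta+(2/\delta)^{\beta/p}\|Tk_a\|.$$
Letting $|a|\to1$ and then $\delta\to0$ proves (b).

Assume (b), and let $l$ and $\{z_k\}$ be as in (c). Put $b_k=\p_l(z_k)$. Passing to a subsequence, we may suppose that $b_k\to\eta$ and $\phi_{b_k}(\p_j(z_k))\to x^{(j)}\in\overline{B_N}$, so that $|x^{(j)}|=\rho_j$. Fix $y\in B_N$ and let $a_k=\phi_{b_k}(y)$. Then $|a_k|\to1$ and $|g_{a_k}(b_k)|\ge(1-|y|)^s$. By (\ref{gb}) and (\ref{generating}),
$$0=\lim_k\frac{Tg_{a_k}(z_k)}{g_{a_k}(b_k)}=\sum_jc_j(1-\ip{x^{(j)}}\eta)^s(1-\ip{x^{(j)}}y)^{-s}.$$
Expanding in powers of $\overline y$ shows that $\sum_jc_j(1-\ip{x^{(j)}}\eta)^sP(x^{(j)})=0$ for every polynomial $P$. Choosing $P$ equal to $1$ at the origin and to $0$ at the nonzero $x^{(j)}$ gives (c).

Finally, assume (c) and suppose that (b) fails. Then there are $a_k$ and $z_k$ with $|a_k|\to1$ and $\inf_k|Tg_{a_k}(z_k)|>0$. Pass to a subsequence along which all $\p_j(z_k)$ and all $\rho(\p_l(z_k),\p_j(z_k))$ converge. Call $l$ and $j$ equivalent if the latter limit is $0$. If $G$ is the class of $l$, then (\ref{schwarz}) gives
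$$\sum_{j\in G}c_jg_{a_k}(\p_j(z_k))=\Big(\sum_{j\in G}c_j\Big)g_{a_k}(\p_l(z_k))+o(1).$$
If $|\p_l(z_k)|\to1$, the sum in parentheses is $0$ by (c). Otherwise $g_{a_k}(\p_l(z_k))\to0$. Summing over the classes gives $Tg_{a_k}(z_k)\to0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} P. S. Bourdon, \emph{Components of linear-fractional composition operators}, J. Math. Anal. Appl. 279 (2003), 228--245.

\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'{\i}az-Madrigal, \emph{Classification of semigroups of linear fractional maps in the unit ball}, Adv. Math. 208 (2007), 318--350.

\bibitem{CCKP} B. R. Choe, K. Choi, H. Koo and I. Park, \emph{Compact difference of composition operators on the Hardy spaces}, Trans. Amer. Math. Soc. Ser. B 9 (2022), 733--756.

\bibitem{CCKP2} B. R. Choe, K. Choi, H. Koo and I. Park, \emph{The reproducing kernel thesis for difference of Hardy-space composition operators over the ball}; as cited in S. Li and Y. Shi, \emph{Difference Carleson measures on Hardy spaces}, arXiv:2612.11486.

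\bibitem{CCKY} B. R. Choe, K. Choi, H. Koo and J. Yang, \emph{Difference of weighted composition operators}, J. Funct. Anal. 278 (2020).

\bibitem{CKW} B. R. Choe, H. Koo and M. Wang, \emph{Compact linear combination of composition operators on Bergman spaces}, J. Funct. Anal. 278 (2020).

\bibitem{CKWY} B. R. Choe, H. Koo, M. Wang and J. Yang, \emph{Compact linear combinations of composition operators induced by linear fractional maps}, Math. Z. 280 (2015), 807--824.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}, CRC Press, 1995.

\bibitem{CM2} C. C. Cowen and B. D. MacCluer, \emph{Linear fractional maps of the ball and their composition operators}, Acta Sci. Math. (Szeged) 66 (2000), 351--376.

\bibitem{DR} E. Doubtsov and D. V. Rutsky, \emph{Compact linear combinations of composition operators on Hardy spaces}, Arch. Math. (Basel).

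\bibitem{GK} C. Gu and H. Koo, \emph{Compact difference of composition operators with smooth symbols on the unit ball}, J. Math. Anal. Appl. (2022).

\bibitem{GW} X. Guo and M. Wang, \emph{Compact linear combinations of composition operators over the unit ball}, J. Operator Theory 88 (2022), 61--84.

\bibitem{HMW} K. Heller, B. D. MacCluer and R. J. Weir, \emph{Compact differences of composition operators}, arXiv:1006.2121.

\bibitem{IO} K. J. Izuchi and S. Ohno, \emph{Linear combinations of composition operators on $H^\infty$}, J. Math. Anal. Appl. 338 (2008), 820--839.

\bibitem{JO} L. Jiang and C. Ouyang, \emph{Compact differences of composition operators on holomorphic function spaces in the unit ball}, arXiv:1008.1675.

\bibitem{KM} T. Kriete and J. Moorhouse, \emph{Linear relations in the Calkin algebra for composition operators}, Trans. Amer. Math. Soc. 359 (2007), 2915--2944.

\bibitem{LS} S. Li and Y. Shi, \emph{Joint Nevanlinna counting and essential norms for differences of composition operators on Hardy spaces}, arXiv:2612.11513.

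\bibitem{Mo} J. Moorhouse, \emph{Compact differences of composition operators}, J. Funct. Anal. 219 (2005), 70--92.

\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of ${\mathbb C}^n$}, Springer, 1980.

\bibitem{Zhu} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Springer, 2005.

\end{thebibliography}

\end{document}
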